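\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,booktabs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\MDL}{\mathsf{MDL}}
\newcommand{\EMDL}{\mathsf{EMDL}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\QPDL}{\mathsf{QPDL}}
\newcommand{\NEXP}{\mathbf{NEXPTIME}}
\newcommand{\PiTwo}{\mathbf{co}\text{-}\mathbf{NEXPTIME}^{\mathbf{NP}}}
\newcommand{\dep}[1]{\mathrm{dep}(#1)}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\ext}[1]{\llbracket #1\rrbracket}
\newcommand{\tup}{\overline}

\begin{document}

\title[Validity and Entailment in Dependence Logics: A Short Proof]
{Validity and Entailment in Modal and Propositional Dependence Logics:
A Short Proof}
\author{Claude}
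\date{Autonomous unpublished manuscript}

\begin{abstract}
Hannula proved that for modal, extended modal, propositional, and quantified
propositional dependence logic, entailment is $\PiTwo$-complete and validity
is $\NEXP$-complete. This paper gives a short, self-contained proof of these
results. One induction reduces team entailment to classical validity of
formulae whose connectives are quantified truth tables. The upper bounds then
follow from type elimination, and the lower bounds from the computation table
of a Turing machine. The proof needs no oracle algorithm, no normal forms, and
no previously known complete problem.
\end{abstract}

\maketitle

\section{Introduction}

A functional dependency is a property of a collection of observations, not of
any single one. Dependence logic \cite{Vaa07} therefore follows Hodges
\cite{Hod97} in evaluating formulae over sets of assignments, called
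\emph{teams}. We consider four of its variants: modal dependence logic $\MDL$
\cite{Vaa08}, its extension $\EMDL$ \cite{EHM13}, propositional dependence
logic $\PDL$ \cite{YV16}, and quantified propositional dependence logic $\QPDL$
\cite{HKLV16}. As they lack classical negation, their satisfiability, validity,
and entailment problems have to be studied separately.

Sevenster \cite{Sev09} showed that satisfiability for $\MDL$ is
$\NEXP$-complete. Virtema \cite{Vir14} showed that validity for $\PDL$ is
$\NEXP$-complete, and that validity for $\MDL$ and $\EMDL$ is in
$\NEXP^{\mathbf{NP}}$. Hannula \cite{Han19} closed this gap and settled
entailment as well: in all four logics, entailment is $\PiTwo$-complete and
validity is $\NEXP$-complete. His theorem has recently been applied to the
coherence problem for $\PDL$ \cite{BFH26}.

The only proof we know of is the one in \cite{Han19}, and it has four parts.
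First, formulae are rewritten as intuitionistic disjunctions over Boolean
functions, and a disjunction property yields a $\forall\exists$ criterion for
entailment. Second, the criterion is tested by an oracle extension of Ladner's
polynomial-space algorithm \cite{Lad77}. Third, $\QPDL$ is translated into
$\MDL$ through prenex forms and assignment trees. Fourth, hardness is
transferred from alternating dependency quantified Boolean formulae by an
analysis of maximal subteams. The hardness of that problem is taken from
\cite{HKLV16}, where it is derived in turn from \cite{Loh12}.

We keep the criterion, but prove it directly from the semantics and let it do
the work of the later parts. The same proof covers quantifiers, so no
translation into modal logic is needed. Once the Boolean functions are fixed,
what remains is a classical formula with linearly many subformulae, and a
single deletion rule decides its validity in exponential time. There is no
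reason to save space here, since the functions are exponentially large anyway.
Finally, the criterion also verifies the hardness reduction, with no further
reasoning about teams. This makes it easy to start from Turing machines and to
obtain both lower bounds from one formula. The only result we import is the
standard quantifier description of the two complexity classes
(Proposition~\ref{prop:classes}).

The ingredients are known, and our contribution is the shorter route through
them. Replacing dependence atoms by Boolean functions goes back to
\cite{Vaa08,Sev09}, and Lemma~\ref{lem:criterion} is a form of
\cite[Lemma~3.2]{Han19}, which also rests on disjoint unions. The closest
argument to our upper bound is Virtema's \cite{Vir14}. He observed that the
resulting formulae have few non-Boolean subformulae, and combined this with a
small model property, at the cost of an $\mathbf{NP}$ oracle. We use Pratt's
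type elimination \cite{Pra79} instead; see also \cite[Section~6.8]{BRV01}. In
the lower bound, the use of a disjunction of dependence atoms for existential
quantification is from \cite{Vir14}, and the use of premises for universal
quantification is from \cite{Han19}. Encoding computation tables by Boolean
functions, and forcing several copies of a function to agree, are familiar
from \cite{Luc16,HKLV16,CHLT22}.

\medskip\noindent
\textbf{Organization.} Section~\ref{sect:modal} defines the modal logics and
Section~\ref{sect:upper} proves their upper bounds. Section~\ref{sect:prop}
does the same for the propositional logics. Section~\ref{sect:lower} contains
the lower bounds, Section~\ref{sect:main} the main theorem, and
Section~\ref{sect:concl} closing remarks. Hardness always refers to
polynomial-time many-one reductions.

\section{Modal Dependence Logics}\label{sect:modal}

Formulae of \emph{modal logic} ($\ML$) are built from literals $p,\neg p$ by
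$\wedge,\vee,\Box,\Diamond$. The logic $\EMDL$ allows, besides literals, the
\emph{dependence atoms} $\dep{\tup\alpha,\beta}$, where $\tup\alpha$ is a
possibly empty tuple of $\ML$ formulae and $\beta$ is an $\ML$ formula. In
$\MDL$ the arguments of these atoms must be variables.

A \emph{Kripke model} $\calM=(W,R,\pi)$ consists of a non-empty set $W$, a
relation $R\subseteq W\times W$, and a set $\pi(p)\subseteq W$ for each
variable $p$. A \emph{team} is a set $T\subseteq W$. We write $R[T]$ for the
set of successors of members of $T$. A \emph{successor team} of $T$ is a subset
of $R[T]$ that contains a successor of each member of $T$.

\begin{defi}[Team Semantics]\label{def:team}
Fix $\calM$. Let $w(\alpha)$ be $1$ if $\{w\}\models\alpha$ and $0$ otherwise,
and extend this notation to tuples. Then:
\begin{align*}
T\models p &\quad:\Leftrightarrow\quad T\subseteq\pi(p),\\
T\models\neg p &\quad:\Leftrightarrow\quad T\subseteq W\setminus\pi(p),\\
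T\models\dep{\tup\alpha,\beta} &\quad:\Leftrightarrow\quad
  w(\tup\alpha)=w'(\tup\alpha)\text{ implies }w(\beta)=w'(\beta),
  \text{ for all }w,w'\in T,\\
T\models\psi\wedge\theta &\quad:\Leftrightarrow\quad
  T\models\psi\text{ and }T\models\theta,\\
T\models\psi\vee\theta &\quad:\Leftrightarrow\quad
  T=T_1\cup T_2\text{ for some }T_1\models\psi\text{ and }T_2\models\theta,\\
T\models\Box\psi &\quad:\Leftrightarrow\quad R[T]\models\psi,\\
T\models\Diamond\psi &\quad:\Leftrightarrow\quad
  T'\models\psi\text{ for some successor team $T'$ of $T$}.
\end{align*}
\end{defi}

A finite set $\Sigma$ \emph{entails} $\phi$, written $\Sigma\models\phi$, if in
every model, every team that satisfies all members of $\Sigma$ satisfies
$\phi$. \emph{Validity} is the case $\Sigma=\emptyset$.

By a \emph{classical formula} we mean a formula built from variables by $\Box$
and by arbitrary Boolean functions used as connectives. Here $\Diamond$
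abbreviates $\neg\Box\neg$. A classical formula $\chi$ is evaluated at single
worlds in the ordinary way, and $\ext{\chi}$ is the set of worlds of $\calM$ at
which it is true. It is \emph{classically valid} if it is true at every world
of every model.

\section{Upper Bound for $\EMDL$ Entailment}\label{sect:upper}

We first reduce entailment to classical validity, and then decide classical
validity in deterministic exponential time.

A \emph{witness} $g$ of $\phi$ assigns a function
$g_d\colon\{0,1\}^{|\tup\alpha|}\to\{0,1\}$ to each \emph{occurrence} $d$ of an
atom $\dep{\tup\alpha,\beta}$ in $\phi$. Replacing each $d$ by
$\beta\leftrightarrow g_d(\tup\alpha)$ gives a classical formula $\phi^g$. A
witness $f$ of a finite set $\Sigma$ consists of a witness of each member, and
$\Sigma^f$ is the conjunction of the resulting formulae. An $\ML$ formula has
only the empty witness. So does the empty set, for which $\Sigma^f$ is the
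constant true.

\begin{lem}\label{lem:witness}
For every model, team $T$, and $\EMDL$ formula $\phi$,
\[
T\models\phi\quad\Leftrightarrow\quad
T\subseteq\ext{\phi^g}\text{ for some witness $g$ of $\phi$}.
\]
\end{lem}

\begin{proof}
We use induction on $\phi$. For literals the claim is the definition. For
$\dep{\tup\alpha,\beta}$, the induction hypothesis for singleton teams shows
that $w(\tup\alpha)$ and $w(\beta)$ are the classical truth values at $w$. The
atom says that $\{(w(\tup\alpha),w(\beta))\mid w\in T\}$ is a partial function,
that is, a subset of the graph of some Boolean function. This is the claim.

For the remaining cases, note that for all $P,Q\subseteq W$:
\begin{itemize}
\item[$(\wedge)$] $T\subseteq P$ and $T\subseteq Q$ iff $T\subseteq P\cap Q$;
\item[$(\vee)$] $T=T_1\cup T_2$ for some $T_1\subseteq P$ and $T_2\subseteq Q$
  iff $T\subseteq P\cup Q$ (take $T\cap P$ and $T\cap Q$);
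\item[$(\Box)$] $R[T]\subseteq P$ iff every $w\in T$ has all its successors
  in $P$;
\item[$(\Diamond)$] some successor team of $T$ is contained in $P$ iff every
  $w\in T$ has a successor in $P$ (take $R[T]\cap P$).
\end{itemize}
Put $P=\ext{\psi^g}$ and $Q=\ext{\theta^h}$, and quantify both sides
existentially over the witnesses $g$ of $\psi$ and $h$ of $\theta$. By the
induction hypothesis, the left-hand sides become the clauses of
Definition~\ref{def:team}. The right-hand sides become those of the lemma,
because the witnesses of $\psi\wedge\theta$ and of $\psi\vee\theta$ are exactly
the pairs $(g,h)$.
\end{proof}

\begin{lem}\label{lem:criterion}
$\Sigma\models\phi$ iff for every witness $f$ of $\Sigma$ there is a witness
$g$ of $\phi$ such that $\Sigma^f\to\phi^g$ is classically valid.
\end{lem}

\begin{proof}
Suppose the condition holds and $T$ satisfies $\Sigma$. By
Lemma~\ref{lem:witness}, $T\subseteq\ext{\Sigma^f}$ for some $f$. Hence
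$T\subseteq\ext{\phi^g}$ for some $g$, and so $T\models\phi$.

Suppose the condition fails for $f$. For each $g$ choose a model with a world
$w_g$ at which $\Sigma^f$ is true and $\phi^g$ is false. Take the disjoint
union of these models. Every world keeps its valuation and its successors, and
hence its classical truth values. The team of all the $w_g$ is therefore
contained in $\ext{\Sigma^f}$ but in no $\ext{\phi^g}$. By
Lemma~\ref{lem:witness} it satisfies $\Sigma$ but not $\phi$.
\end{proof}

In the \emph{length} of a classical formula we count each connective as one
symbol. Thus the length of $\Sigma^f\to\phi^g$ is linear in that of $\Sigma$
and $\phi$. The next lemma is Pratt's type elimination. It uses the connectives
only to evaluate them, so they may be arbitrary.

\begin{lem}\label{lem:elim}
Given a classical formula $\chi$ of length $n$ and the truth tables of its
connectives, one can decide in deterministic time $2^{O(n)}$ whether $\chi$ is
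classically valid.
\end{lem}

\begin{proof}
Let $A$ consist of the variables of $\chi$ and its subformulae of the form
$\Box\psi$. A \emph{type} is a map $\tau\colon A\to\{0,1\}$. The truth tables
extend it to all subformulae of $\chi$. Write $\tau\leadsto\tau'$ if
$\tau(\Box\psi)=1$ implies $\tau'(\psi)=1$ for all $\Box\psi\in A$. Start with
the set $S$ of all types and apply the following rule as long as possible.
\begin{quote}
Delete $\tau$ from $S$ if there is $\Box\psi\in A$ such that
$\tau(\Box\psi)=0$, although $\tau'(\psi)=1$ for all $\tau'\in S$ with
$\tau\leadsto\tau'$.
\end{quote}
There are at most $2^n$ deletions, and each is found in time $2^{O(n)}$. We
claim that $\chi$ is false at some world of some model iff $\tau(\chi)=0$ for
some $\tau$ in the final set $S$.

In any model, the truth values at a world $w$ form a type $\tau_w$. If
$\tau_w(\Box\psi)=0$, then $w$ has a successor $w'$ with $\tau_{w'}(\psi)=0$,
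and $\tau_w\leadsto\tau_{w'}$. So none of the types $\tau_w$ can be the first
of them to be deleted, and they all survive. This proves one direction.

For the other, consider the model $(S,\leadsto,\pi)$ on the final set, where
$\pi(p)=\{\tau\in S\mid\tau(p)=1\}$. By induction, each subformula $\eta$ of
$\chi$ has the truth value $\tau(\eta)$ at $\tau$. Only $\eta=\Box\psi$ needs
comment. If $\tau(\Box\psi)=1$, then $\psi$ is true at all successors of $\tau$
by the definition of $\leadsto$. If $\tau(\Box\psi)=0$, then $\psi$ is false at
some successor, since the rule does not apply to $\tau$.
\end{proof}

It remains to recall how the two complexity classes are described by
quantifiers.

\begin{prop}[{\cite{CKS81}; see \cite[Section~2]{Luc16}}]\label{prop:classes}
A language $L$ is in $\PiTwo$ iff there are a polynomial $r$ and a
polynomial-time predicate $B$ such that
\[
x\in L\quad\Leftrightarrow\quad\forall u\,\exists v\;B(x,u,v),
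\]
where $u$ and $v$ range over the binary strings of length $2^{r(|x|)}$. It is
in $\NEXP$ iff this holds with a predicate $B$ that ignores $u$.
\end{prop}

\begin{thm}\label{thm:modalup}
For $\EMDL$, entailment is in $\PiTwo$ and validity is in $\NEXP$.
\end{thm}

\begin{proof}
On an input of length $n$, the witnesses $f$ and $g$ take at most $n2^n$ bits
each. By Lemma~\ref{lem:elim}, the condition in Lemma~\ref{lem:criterion} thus
has the form required by Proposition~\ref{prop:classes}. If $\Sigma$ is empty,
there is no $f$ to choose.
\end{proof}

\section{Propositional Dependence Logics}\label{sect:prop}

The logic $\PDL$ is $\MDL$ without modalities, and $\QPDL$ adds to $\PDL$ the
quantifiers $\forall p$ and $\exists p$. A team is now a set $X$ of Boolean
assignments with a common domain that includes the free variables at hand.
Literals, atoms, $\wedge$, and $\vee$ are interpreted as in
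Definition~\ref{def:team}, with assignments as worlds. Let $s(a/p)$ be the
assignment $s$ modified or extended so as to map $p$ to $a$. Then:
\begin{align*}
X\models\forall p\,\psi &\quad:\Leftrightarrow\quad
  \{s(a/p)\mid s\in X,\ a\in\{0,1\}\}\models\psi,\\
X\models\exists p\,\psi &\quad:\Leftrightarrow\quad
  \{s(a/p)\mid s\in X,\ a\in F(s)\}\models\psi
  \text{ for some }F\colon X\to\{\{0\},\{1\},\{0,1\}\}.
\end{align*}
Entailment, validity, and witnesses are defined as before. The formula $\phi^g$
is now a quantified Boolean formula, and it is classically valid if it is true
under all assignments to its free variables.

\begin{lem}\label{lem:qcriterion}
Lemmata~\ref{lem:witness} and~\ref{lem:criterion} hold for $\QPDL$.
\end{lem}

\begin{proof}
Regard $s(0/p)$ and $s(1/p)$ as the successors of $s$. The clauses for
$\forall p$ and $\exists p$ are then exactly the clauses for $\Box$ and
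$\Diamond$: every $F$ yields a successor team of $X$, and every successor team
$Y$ arises from $F(s)=\{a\mid s(a/p)\in Y\}$. So the proof of
Lemma~\ref{lem:witness} applies unchanged. In the proof of
Lemma~\ref{lem:criterion}, choose the $w_g$ to be assignments to the free
variables of $\Sigma\cup\{\phi\}$. They already form a team, and no disjoint
union is needed.
\end{proof}

\begin{thm}\label{thm:propup}
For $\QPDL$, entailment is in $\PiTwo$ and validity is in $\NEXP$.
\end{thm}

\begin{proof}
Argue as for Theorem~\ref{thm:modalup}, using Lemma~\ref{lem:qcriterion}. The
classical validity of $\Sigma^f\to\phi^g$ is now decided in time $2^{O(n)}$ by
trying both values for each free variable and at each quantifier.
\end{proof}

\section{Lower Bound for $\PDL$ Entailment}\label{sect:lower}

We now read the criterion in the opposite direction. The witness of the premise
will be the string $u$ of Proposition~\ref{prop:classes}, and the witness of
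the conclusion will be an accepting computation table, as in Cook's theorem
\cite{Coo71}.

\begin{thm}\label{thm:lower}
For $\PDL$, entailment is $\PiTwo$-hard, even when the only premise is one
dependence atom, and validity is $\NEXP$-hard.
\end{thm}

\begin{proof}
Let $L$, $r$, and $B$ be as in Proposition~\ref{prop:classes}, and let $x$ be
an input.

\smallskip\noindent
\textbf{The table.} Take a deterministic machine with a single one-way infinite
tape, which holds $x$, $u$, and $v$ on three tracks. It evaluates $B$ on $x$
and the first $2^{r(|x|)}$ bits of $u$ and $v$, and ignores any further bits.
Choose $m$ polynomial in $|x|$ so that $N=2^m$ exceeds $|x|$, $2^{r(|x|)}$, and
the running time. Identify $\{0,1\}^m$ with the integers modulo $N$, and view
$u$ and $v$ as functions $\{0,1\}^m\to\{0,1\}$. The head never leaves the cells
$0,\dots,N-1$, so we may close them into a ring. We let halting configurations
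repeat forever.

Encode the content of a cell, including the state if the head is there, by $k$
bits, where $k$ is a constant. A fixed function $\delta$ gives the next code of
a cell from the current codes of that cell and its two neighbours. Let $E$ be
the set of codes that show the rejecting state, and let $I(c,a,b)$ be the
initial code of cell $c$ when $u(c)=a$ and $v(c)=b$. Then $x\in L$ iff for
every $u$ there is a table $C\colon\{0,1\}^m\times\{0,1\}^m\to\{0,1\}^k$ such
that for all times $t$ and cells $c$:
\begin{enumerate}[label=(C\arabic*)]
\item $C(0,c)\in\{I(c,u(c),0),\,I(c,u(c),1)\}$;
\item $C(t,c)=\delta\bigl(C(t-1,c-1),\,C(t-1,c),\,C(t-1,c+1)\bigr)$ if
  $t\neq0$;
\item $C(t,c)\notin E$.
\end{enumerate}
Indeed, (C1) and (C2) say that $C$ is the run on $x$, $u$, and some $v$, and
(C3) says that this run accepts.

\smallskip\noindent
\textbf{The formulae.} Each condition inspects at most four entries of $C$. For
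$i=0,1,2,3$, take tuples $\tup t_i$ and $\tup c_i$ of $m$ variables each to
address an entry, and a tuple $\tup y_i=(y_{i,1},\dots,y_{i,k})$ to hold it.
Take one more variable $z$ to hold a bit of $u$. Let $\theta$ be the
conjunction, in negation normal form, of propositional formulae expressing
\begin{align*}
\theta_0:&\quad\textstyle\bigwedge_{i=1}^{3}
  \bigl((\tup t_i=\tup t_0\wedge\tup c_i=\tup c_0)\to\tup y_i=\tup y_0\bigr),\\
\theta_1:&\quad\tup t_0=0\to
  \tup y_0\in\{I(\tup c_0,z,0),\,I(\tup c_0,z,1)\},\\
\theta_2:&\quad\textstyle\bigl(\tup t_0\neq0\wedge\bigwedge_{i=1}^{3}
  (\tup t_i=\tup t_0-1\wedge\tup c_i=\tup c_0+i-2)\bigr)
  \to\tup y_0=\delta(\tup y_1,\tup y_2,\tup y_3),\\
\theta_3:&\quad\tup y_0\notin E.
\end{align*}
These can be written down in polynomial time. Equality and increment modulo $N$
have formulae of size $O(m^2)$, since an increment flips a bit iff all lower
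bits are $1$. Moreover $\delta$ and $E$ are fixed, and $I(c,a,b)$ does not
depend on $c$ once $c>|x|$. Now put
\[
\sigma:=\dep{\tup c_0,z},\qquad
\phi:=\theta\vee\bigvee_{i=0}^{3}\bigvee_{j=1}^{k}
  \dep{\tup t_i\tup c_i,\,y_{i,j}}.
\]

\noindent
\textbf{Correctness.} A witness of $\sigma$ is a function $u$. A witness $g$ of
$\phi$ consists of functions $g_{i,j}$ of $2m$ arguments. Such witnesses
correspond bijectively to quadruples of tables $C_0,\dots,C_3$, where the $j$th
bit of $C_i(t,c)$ is $1-g_{i,j}(t,c)$. The $k$ disjuncts of $\phi^g$ with index
$i$ then say together that $\tup y_i\neq C_i(\tup t_i,\tup c_i)$. Hence
$\sigma^u\to\phi^g$ is equivalent to
\[
\Bigl(z=u(\tup c_0)\wedge\bigwedge_{i=0}^{3}
  \tup y_i=C_i(\tup t_i,\tup c_i)\Bigr)\to\theta.
\]
This is classically valid iff $\theta$ holds for all values of the four
addresses when $z$ and the $\tup y_i$ are given the values on the left. For
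$\theta_0$, this means that $C_0=C_1=C_2=C_3$. For $\theta_1$, $\theta_2$, and
$\theta_3$, it then means that the common table satisfies (C1), (C2), and (C3),
respectively. By Lemma~\ref{lem:qcriterion}, $\{\sigma\}\models\phi$ iff
$x\in L$.

If $L\in\NEXP$, we may assume that the machine ignores $u$, and fix $u$ to be
constantly $0$. Drop $\sigma$ and put $0$ for $z$ in $\theta_1$. The same
calculation shows that $\phi$ is valid iff $x\in L$.
\end{proof}

\section{Validity and Entailment in the Four Dependence Logics}\label{sect:main}

The bounds above match, and together they give the main theorem of
\cite{Han19}, stated there as Theorems~6.1 and~6.2.

\begin{thm}\label{thm:main}
For each of $\EMDL$, $\MDL$, $\QPDL$, and $\PDL$, entailment is
$\PiTwo$-complete and validity is $\NEXP$-complete.
\end{thm}

\begin{proof}
Since $\MDL\subseteq\EMDL$ and $\PDL\subseteq\QPDL$, membership follows from
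Theorems~\ref{thm:modalup} and~\ref{thm:propup}. All four logics contain the
$\PDL$ formulae. On these, modal and propositional entailment agree, because
Lemmata~\ref{lem:criterion} and~\ref{lem:qcriterion} both ask that for every
$f$ there be a $g$ making $\Sigma^f\to\phi^g$ a tautology. Hardness therefore
follows from Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusion}\label{sect:concl}

We have derived all the bounds of Theorem~\ref{thm:main} from one criterion for
entailment, whose proof uses team semantics only through the induction in
Lemma~\ref{lem:witness}. Table~\ref{tab:compare} compares the two proofs step
by step. The further results of \cite{Han19}, on intuitionistic disjunction and
on independence and inclusion atoms, are not treated here.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{2.5cm}p{7.2cm}p{4.6cm}@{}}
\toprule
step & in \cite{Han19} & here\\
\midrule
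criterion & intuitionistic disjunction, distributive laws, flatness, downward
  closure, disjunction property & one induction and a disjoint union\\[2pt]
modal test & oracle extension of Ladner's algorithm, with a space analysis
  & one deletion rule\\[2pt]
quantifiers & prenex forms and assignment trees & the same induction\\[2pt]
hardness & hardness theorems of \cite{HKLV16,Vir14}, maximal subteams
  & the criterion applied to a computation table\\
\bottomrule
\end{tabular}
\vspace{1ex}
\caption{The ingredients of the two proofs.}\label{tab:compare}
\end{table}

Since the upper bound does not rely on a polynomial-space algorithm, it also
tolerates global assumptions. Suppose that the input includes an $\ML$ formula
$\gamma$, and that only models in which $\gamma$ is true everywhere are
admitted. This class is closed under disjoint unions, so
Lemma~\ref{lem:criterion} holds for it. In Lemma~\ref{lem:elim}, it suffices to
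include the subformulae of $\gamma$ and to start from the types with
$\tau(\gamma)=1$. Thus Theorem~\ref{thm:modalup} remains true in this setting.

\end{document}
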